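\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A simpler near-linear approximation scheme\\ for Steiner forest in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eisenstat, Klein, and Mathieu proved that planar Steiner forest has an
approximation scheme running in $O(n\log^3 n)$ time. We give a simpler proof,
which also lowers the time to $O(n\log^2 n)$.
\end{abstract}

\section{Introduction}

An instance of \emph{Steiner forest} consists of an undirected graph $G$ with
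nonnegative edge-lengths and a set $\D$ of vertex pairs, the \emph{demands}.
The ends of the demands are the \emph{terminals}. A \emph{solution} is a set
of edges that connects the two ends of every demand, and $\OPT(G,\D)$ is the
least length of a solution. We allow solutions to contain cycles, since these
can be broken at the end.

In general graphs the problem can be approximated within a factor
of~2~\cite{AKR,GW}, but it is APX-hard~\cite{BP}. Approximation schemes were
found first for the Euclidean plane~\cite{BKMeuclid} and then, by Bateni,
Hajiaghayi, and Marx~\cite{BHM}, for planar graphs. The planar scheme takes
$n^{f(\eps)}$ time. Eisenstat, Klein, and Mathieu~\cite{EKM} reduced this to
$O(n\log^3 n)$ for each fixed $\eps$. Feldmann and Lampis~\cite{FL} later gave
an efficient scheme for bounded treewidth, which yields another planar scheme,
with running time $f(\eps)n^{O(1)}$.

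We give a short proof of the theorem of~\cite{EKM}, with one logarithmic
factor to spare.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic $O(n\log^2 n)$ algorithm
that finds a $(1+\eps)$-approximate Steiner forest in an $n$-vertex planar
graph.
\end{theorem}

Like~\cite{BHM,EKM}, we use two planar tools from the approximation scheme for
Steiner \emph{tree}: thinning and the spanner for a single tree. The two steps
that~\cite{EKM} adds to these, fast clustering and a fast dynamic program, are
proved here from scratch.

\section{Techniques}

We take $0<\eps\le1$. We assume that the input graph is simple and connected
and has positive lengths: contract the edges of length zero, discard loops and
all but a shortest edge of each parallel class, and treat components
separately. While reading the demands, we replace them by a spanning forest of
the graph they form. Thus $|\D|<n$, and each demand has distinct ends. We
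assume $\D\neq\emptyset$, and write $\OPT$ for the optimum of the input
instance.

\subsection{Branchwidth}

The \emph{boundary} $\partial C$ of an edge set $C$ consists of the vertices
incident both to an edge in $C$ and to an edge outside $C$. A
\emph{branch-decomposition} of $G$ is a tree whose leaves are the edges of $G$
and whose other nodes have degree three. Each tree edge splits $E(G)$ into two
sets with the same boundary. The \emph{width} is the largest size of such a
boundary, and the \emph{branchwidth} of $G$ is the least possible width. For
graphs of bounded branchwidth, an optimal decomposition can be found in linear
time~\cite{BT}.

\subsection{Framework}

We follow Klein's framework~\cite{Klein}. The first step finds a
\emph{spanner}, a subgraph of length $O(\OPT)$ that contains a nearly optimal
solution. The second contracts a short set of its edges so as to bound the
branchwidth. The third solves the resulting instance by dynamic programming,
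and the fourth adds the contracted edges to the solution. The second step uses
the following result.

\begin{lemma}[Thinning; Klein~\cite{Klein}, see also~\cite{DHM}]\label{lem:thin}
Given a planar graph and an integer $p\ge1$, one can partition the edges in
linear time into $p$ sets such that contracting any one set leaves a graph of
branchwidth $O(p)$.\footnote{Klein deletes the set from the planar dual. The
result differs from the contracted graph only by splitting at cut vertices,
which does not affect the bound.}
\end{lemma}

\subsection{Spanner}

The spanner for terminals on one tree is due to Borradaile, Klein, and
Mathieu~\cite{BKM}. We quote the version of Pilipczuk, Pilipczuk, Sankowski,
and van Leeuwen because it is stated explicitly for forests. Any function of
$\delta$ would serve us in place of their polynomial.

\begin{lemma}[{\cite[Theorem 1.7]{PPSL}}]\label{lem:brick}
Fix $\delta>0$. Let $B$ be a connected plane graph with positive lengths whose
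outer face is bounded by a simple cycle $Z$. In $O(|B|\log|B|)$ time one can
find a subgraph $H\supseteq Z$ of length at most $\poly(1/\delta)\len(Z)$ such
that $\OPT(H,\mathcal S)\le\OPT(B,\mathcal S)+\delta\len(Z)$ for every set
$\mathcal S$ of pairs of vertices of $Z$.
\end{lemma}

To apply this to a tree $T$ in a connected plane graph $G$, cut $G$ open along
$T$, as in~\cite{BKM}. The Euler tour of $T$ becomes a simple cycle $Z$ of
length $2\len(T)$ that bounds a face. (If $T$ is one edge, subdivide it first.)
Apply the lemma and glue the cut back together. We obtain a subgraph
$H\supseteq T$ of $G$ such that
\begin{equation}\label{eq:tree}
\len(H)\le\poly(1/\delta)\len(T),\qquad
\OPT(H,\D)\le\OPT(G,\D)+2\delta\len(T)
\end{equation}
whenever the terminals of $\D$ lie on $T$. For the second inequality, take one
copy of each edge of an optimal solution, and let $\mathcal S$ be the pairs of
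vertices of $Z$ that these copies connect. A path of the solution between two
terminals breaks at its vertices on $T$ into subpaths, each of which gives a
pair of $\mathcal S$. Hence every solution for $\mathcal S$ glues to a solution
for $\D$.

\subsection{Simplifying the spanner step}

The terminals need not all lie on one short tree, so they must be divided
among several. Bateni et al.~\cite{BHM} introduced \emph{prize-collecting
clustering} for this purpose. Eisenstat et al.~\cite{EKM} added the
requirement that the subproblems occupy subgraphs with little overlap. We
prove the following version of their statement, which holds in all graphs.

\begin{theorem}[Clustering]\label{thm:cluster}
Fix $\eps$. For an instance with $n$ vertices and $m$ edges, one can find in
$O(m\log^2 n)$ time a solution $F_0$ of length at most $6\OPT$, vertex-disjoint
trees $T_1,\dots,T_k$, and connected subgraphs $G_i\supseteq T_i$ such that
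\begin{enumerate}
\item $F_0\subseteq\bigcup_i T_i$, so the sets $\D_i$ of demands with both ends
on $T_i$ partition $\D$;
\item $\sum_i\len(T_i)\le 32\OPT/\eps$;
\item $\sum_i\OPT(G_i,\D_i)\le(1+\eps)\OPT$;
\item every edge lies in $O(\log n)$ of the graphs $G_i$.
\end{enumerate}
\end{theorem}

The algorithm of~\cite{EKM} bounds the overlap by a modified pruning rule for
``zombie'' vertices. It gets its speed from mergeable heaps over a dynamically
maintained orientation. We replace both devices by one rule: a growing region
may stop only at the end of a phase, and each phase lasts twice as long as the
previous one. There are then $O(\log n)$ phases, each costing one run of
Dijkstra's algorithm and adding at most one to the overlap.

Lenzen and Patt-Shamir~\cite{LP} used geometrically spaced phases in a
distributed $(2+\eps)$-approximation for Steiner forest. The growth process and
its degree count come from~\cite{AKR,GW}, and the energy argument comes
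from~\cite{BHM}.

\subsection{Simplifying the dynamic programming step}

Steiner forest remains NP-hard for bounded branchwidth~\cite{Gassner,BHM}, so
this step must also approximate.

\begin{theorem}\label{thm:dp}
Suppose we are given an instance $(G,\D)$ with $m$ edges and $O(m)$ demands, a
branch-decomposition of width at most $b$, where $b\ge1$, and a solution $F_0$.
Then a solution of length at most
$(1+\eps)\bigl(\OPT(G,\D)+\eps\len(F_0)\bigr)$ can be found in time
$O(m\log m)+(2b/\eps)^{O(b/\eps)}\,m$.
\end{theorem}

The dynamic program has to record how the terminals whose partners lie outside
a cluster of edges are divided among the trees of the solution. For fixed $b$
and $\eps$, we first change the demands so that a cluster at level $i$ of a
balanced hierarchy has only $O(i^2)$ such terminals. We then show that their
division can be described by a constant number of balls. So the cluster needs
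$i^{O(1)}$ configurations. The number of clusters falls exponentially with $i$,
and therefore the tables are filled in linear total time.

The description by an ordered list of balls is from~\cite{BHM}. Grouping nearby
terminals and paying for the groups level by level is from Feldmann and
Lampis~\cite{FL}, whose argument is the closest to ours. They choose the
resolution according to the height of the whole decomposition and obtain
polynomial time. We let it depend on the cluster's own level, and we build the
groups into the demands. The two approximations can then be analyzed
separately, and in the second one each tree is charged only once. We need none
of the rounding, contraction, multiscale covering, or ordered patching used for
this step in~\cite{EKM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cluster}. For each $i$, apply~\eqref{eq:tree} to $T_i$
in $G_i$ with $\delta=\eps^2$, and let $H$ be the union of the resulting
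subgraphs. The $G_i$ have total size $O(n\log n)$, so this takes $O(n\log^2 n)$
time. We have $F_0\subseteq H$, $\len(H)\le c\OPT$ for some $c=c(\eps)$, and
\[
\OPT(H,\D)\le\sum_i\bigl(\OPT(G_i,\D_i)+2\eps^2\len(T_i)\bigr)\le(1+65\eps)\OPT .
\]
Apply Lemma~\ref{lem:thin} to $H$ with $p=\lceil c/\eps\rceil$, and let $S$ be
the shortest of the $p$ sets. Then $\len(S)\le\eps\OPT$, and $H/S$ has bounded
branchwidth. Contraction does not increase the optimum. Apply
Theorem~\ref{thm:dp} to $H/S$ with the images of $\D$ and $F_0$, and add $S$ to
the result. In $O(n\log n)$ further time we get a solution in $G$ of length at
most
\[
(1+\eps)(1+65\eps+6\eps)\OPT+\eps\OPT\le(1+144\eps)\OPT .
\]
Rescaling $\eps$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:cluster}}

We describe one growth procedure and run it twice, once to find $F_0$ and once
to cluster its trees. Let $\lambda$ be the least number such that the edges of
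length at most $\lambda$ form a solution. Binary search finds it in
$O(m\log n)$ time, and $0<\lambda\le\OPT\le n\lambda$.

\subsection{Algorithm for growing regions in phases}

The procedure takes nonnegative lengths $\ell$, a set of vertices called
\emph{seeds}, and a stopping rule. Initially all seeds are \emph{living}, and
each edge $e$ has \emph{slack} $\ell(e)$. An edge is \emph{tight} if its slack
is zero. The \emph{regions} are the vertex sets of the components formed by the
tight edges, including single vertices. A region is \emph{growing} if it
contains a living seed. As time passes, the slack of each non-tight edge falls
at a rate equal to the number of its ends that lie in growing regions. Thus
regions merge but never split.

\begin{center}
\fbox{\parbox{0.9\linewidth}{\vspace{-1.5ex}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\textsc{Grow}:\\
\>$r:=\lambda/n$\\
\>while some seed is living, perform a phase:\\
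\>\>let $r$ units of time pass\\
\>\>for each growing region $W$, the rule says whether $W$ \emph{survives} or \emph{dies}\\
\>\>\>if $W$ dies, all its living seeds die \emph{together}\\
\>\>$r:=2r$\\
\>build a forest $Q$ by scanning the tight edges in the order they became tight,\\
\>\>skipping those that close a cycle\\
\>return the union $F$ of the paths of $Q$ between seeds that died together
\end{tabbing}\vspace{-1.5ex}}}
\end{center}

A growing region $W$ examined at the end of a phase is called a \emph{moat}.
Its \emph{width} $r(W)$ is the duration of that phase, and its \emph{core} is
the set of its seeds that were living during that phase. Moats of one phase are
disjoint. Moats of different phases count as different even if they have the
same vertices.

\begin{lemma}\label{lem:time}
\textsc{Grow} can be implemented in $O(m\log n)$ time per phase, not counting
the rule.
\end{lemma}

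\begin{proof}
Let $s$ denote the slacks at the start of a phase, and measure time from that
moment. No seed dies while time passes. If $u$ enters a growing region at time
$t$, then an edge $uv$ brings $v$ into one at time $t+s(uv)$, unless $v$ has
entered earlier. Hence $v$ enters at time $d(v)$, its distance under $s$ from
the living seeds, provided the phase lasts that long. Dijkstra's algorithm
computes $d$. The slack of $uv$ at time $t$ is
\[
\bigl(s(uv)-(t-d(u))^+-(t-d(v))^+\bigr)^+,\qquad\text{where }x^+=\max\{x,0\}.
\]
This gives the new slacks, the moats, and the times at which edges become
tight.

At the end, $Q$ is found by Kruskal's algorithm and pruned to $F$ in linear
time as follows. Number the vertices of $Q$ in preorder. Label each seed with
the least and greatest numbers of the seeds that died together with it. Keep an
edge if some label in the subtree below it is outside that subtree's interval
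of numbers.
\end{proof}

\subsection{Upper and lower bounds on length}

\begin{lemma}\label{lem:upper}
The forest returned satisfies
$\ell(F)\le2\lambda+4\sum_{W\text{ survives}}r(W)$.
\end{lemma}

\begin{proof}
Fix an instant. Since $Q$ contains a spanning tree of each current region, the
edges of $F$ that are not yet tight form a forest whose nodes are the regions.
A non-growing region $R$ is not a leaf of this forest. Otherwise one of the
paths making up $F$ would have exactly one end in $R$. But that end is a dead
seed, and $R$ contains the whole moat in which it died, including the other
end.

A forest has average degree less than two, so, ignoring isolated nodes, we see
that the degrees of the growing regions sum to at most twice their number.
Hence the total slack of $F$ falls at rate at most $2g(t)$, where $g(t)$ is the
number of growing regions at time $t$. It falls from $\ell(F)$ to zero, so
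$\ell(F)\le2\int g(t)\,dt$.

The first phase contributes at most $n\cdot\lambda/n$ to the integral. In a
later phase, of duration $2r$, each growing region contains a surviving moat of
width $r$. Thus $\int g(t)\,dt\le\lambda+2\sum_{W\text{ survives}}r(W)$.
\end{proof}

An edge set \emph{crosses} a moat $W$ if it contains a path from the core of
$W$ to a vertex outside $W$.

\begin{lemma}\label{lem:lower}
The moats crossed by an edge set $A$ have total width at most $\ell(A)$.
\end{lemma}

\begin{proof}
Suppose $A$ has a path from a seed in the core of $W$ to a vertex outside $W$.
Throughout the phase of $W$, the region of that seed is growing and lies within
$W$. So the path has a non-tight edge with an end in that region. Different
moats of the phase give different ends. Therefore the total slack of $A$ falls
at a rate no less than the number of crossed moats of the current phase. It
starts at $\ell(A)$ and stays nonnegative.
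\end{proof}

\subsection{Using the algorithm for Steiner forest}

Let $F^*$ be an optimal forest.

\paragraph{First run.}
Let $\ell=\len$, and let the seeds be the terminals. A moat survives if and
only if some demand has exactly one end in its core. Under this rule the two
ends of a demand die together, so the output $F_0$ is a solution.

If $W$ survives because of a demand, the other end of that demand is living and
is therefore outside $W$. So $F^*$ crosses $W$. By Lemma~\ref{lem:lower}, the
surviving moats have total width at most $\OPT\le n\lambda$. Widths start at
$\lambda/n$ and double, so there are $O(\log n)$ phases. By
Lemma~\ref{lem:upper}, $\len(F_0)\le6\OPT$.

\paragraph{Second run.}
Let $\ell$ be zero on $F_0$ and equal to $\len$ elsewhere. Choose one seed in
each tree $K$ of $F_0$, and give it $\len(K)/\eps$ units of \emph{energy}. If
the core of a moat $W$ holds more than $r(W)$ units in total, then $W$
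withdraws $r(W)$ of these units, chosen arbitrarily, and survives. Otherwise it
withdraws all of them and dies. Call the output $F_1$.

The surviving moats have total width at most $\len(F_0)/\eps\le6\OPT/\eps$. So
there are $O(\log(n/\eps))$ phases, and Lemma~\ref{lem:upper} gives
\[
\len(F_0\cup F_1)\le6\OPT+2\lambda+24\OPT/\eps\le32\OPT/\eps .
\]
The edges of $F_0$ are the first to be tight, so $F_0\cup F_1$ is contained in
the forest $Q$. Let $T_1,\dots,T_k$ be the trees of $F_0\cup F_1$. They have
Properties 1 and~2.

For a tree $K$ of $F_0$, let $W_K$ be the moat in which its seed dies. Let
$G_i$ be the union of $T_i$ and the induced subgraphs $G[W_K]$ for
$K\subseteq T_i$. Each of these is connected and meets $T_i$, so $G_i$ is
connected. A moat that dies is used for only one $i$, since $F_1$ connects its
core. As moats of one phase are disjoint, Property~4 follows. Applying the
rules and collecting the subgraphs takes linear time per phase, so
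Lemma~\ref{lem:time} gives the running time.

\paragraph{Property 3.}
Say that a tree $K$ of $F_0$ \emph{escapes} if some tree of $F^*$ meets $K$ and
has a vertex outside $W_K$. Every moat whose core contains the seed of $K$ lies
within $W_K$. So if $K$ escapes, $F^*\cup F_0$ crosses all these moats. Thus
all the energy of escaping trees is withdrawn by crossed moats. No moat
withdraws more than its width, so Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:escape}
\sum_{K\text{ escapes}}\len(K)/\eps\le\ell(F^*\cup F_0)\le\OPT .
\end{equation}

For each $i$, take the escaping trees $K\subseteq T_i$, together with every
tree of $F^*$ that meets a non-escaping $K\subseteq T_i$. All these lie in
$G_i$. They form a solution for $\D_i$, because each demand has both ends in
one tree of $F_0$ and in one tree of $F^*$.

By~\eqref{eq:escape}, it remains only to check that no tree $O$ of $F^*$ is
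taken for two values of $i$. Suppose $O$ meets non-escaping trees $K$ and $K'$,
where the seed of $K$ dies no later than that of $K'$. Then $W_K$ contains $O$,
so it meets $K'$. The edges of $K'$ are tight, so $W_K$ contains the seed of
$K'$, which is living during the phase of $W_K$. The two seeds therefore die
together, and $K$ and $K'$ lie in the same $T_i$. This proves
Theorem~\ref{thm:cluster}.\qed

\section{Proof of Theorem~\ref{thm:dp}}

In this section $G$ need not be planar or connected. We discard loops, isolated
vertices, and demands whose ends coincide. Put $w=3b$.

\subsection{Balancing the branch-decomposition}

We use the bottom-up construction behind Frederickson's topology
trees~\cite{Frederickson}.

\begin{lemma}\label{lem:hierarchy}
In linear time one can build a rooted binary tree of edge sets, called
\emph{clusters}, with the following properties. The root is $E(G)$, the leaves
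are the single edges, and each non-leaf is the disjoint union of its two
children. Every cluster has at most $w$ boundary vertices. Every cluster has an
integer \emph{level} $i\ge1$ greater than the levels of its children, and at
most $2m(15/16)^{i-1}$ clusters have level $i$.
\end{lemma}

\begin{proof}
Start with the branch-decomposition, which has fewer than $2m$ nodes. Call a
tree edge \emph{eligible} if one of its ends has degree at most two. In each
round, contract a maximal matching of eligible edges. All degrees remain at
most three. If there are $N\ge2$ nodes, more than half have degree at most two,
so at least $N/4$ edges are eligible. Each touches at most three others, so the
matching has at least $N/16$ edges. Thus each round shrinks the tree to at most
$15/16$ of its size, and the total time is linear.

A node represents the set of graph edges that have been contracted into it.
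This set has at most $3b$ boundary vertices, at most $b$ for each incident tree
edge. Give the single edges level~1. When round $i-1$ merges two nodes that
represent nonempty sets, make the union a cluster of level $i$.
\end{proof}

There are $O(\log m)$ levels, and clusters of the same level are disjoint.

\subsection{Active vertices, pieces, and cells}

For each vertex choose one incident edge as its \emph{home}. The vertex
\emph{resides} in the clusters that contain its home.

\begin{Definition}
A cluster $C$ \emph{cuts} a pair of vertices if exactly one of them resides in
$C$. If the pair is a demand, the end residing in $C$ is \emph{active} for $C$.
Let $X_C$ consist of $\partial C$ and the vertices active for $C$. The
\emph{pieces} of an edge set $F$ in $C$ are the components of the graph
$(V(C),F\cap C)$ that meet $\partial C$.
\end{Definition}

\begin{lemma}\label{lem:pieces}
A solution $F$ has at most $w$ pieces in $C$, and they cover $X_C$.
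\end{lemma}

\begin{proof}
The count follows from $|\partial C|\le w$, and boundary vertices are covered
by definition. From an active vertex, follow a path of $F$ toward a partner
that does not reside in $C$. Stop just before the first edge outside $C$, or at
the partner if there is no such edge. The vertex reached has an edge in $C$,
namely the previous edge or the home of the starting vertex. It also has an
edge outside $C$, namely the next edge or the home of the partner. So it is in
$\partial C$.
\end{proof}

\begin{lemma}\label{lem:cells}
For any integer $k\ge1$, the vertices of a connected graph $P$ can be divided
in linear time into at most $k$ \emph{cells} such that any two vertices of a
cell are within distance $2\len(P)/k$ in $P$.
\end{lemma}

\begin{proof}
Cut an Euler tour of a spanning tree into $k$ stretches of equal length, and
assign each vertex to the first stretch that visits it.
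\end{proof}

\subsection{Reducing the number of active vertices}

Let $k_i=\lceil4wi^2/\eps\rceil$.

\begin{lemma}\label{lem:sparse}
In $O(m\log m)$ time one can find a set $\D'$ of $O(m)$ demands such that
\begin{enumerate}
\item every solution for $\D'$ is a solution for $\D$;
\item $\OPT(G,\D')\le\OPT(G,\D)+\eps\len(F_0)$;
\item each cluster of level $i$ cuts at most $2wk_i$ demands of $\D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, ``active'' always refers to $\D$. For each cluster $C$, of level
$i$ say, divide each piece of $F_0$ in $C$ into at most $k_i$ cells. This gives
at most $wk_i$ cells, which cover the active vertices of $C$. Let $C$
\emph{contribute} every pair of its active vertices that share a cell. Let
$\D^+$ consist of $\D$ and all contributed pairs, and call the components of
the graph $(V(G),\D^+)$ \emph{classes}.

Order the vertices according to the left-to-right positions of their homes in
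the hierarchy, breaking ties arbitrarily. The vertices residing in any cluster
form an interval. Let $\D'$ consist of the pairs of consecutive members of each
class. Then $\D'$ and $\D^+$ have the same solutions, which proves Property~1.
To compute the classes it suffices to link the active vertices of each cell in
a chain, so the work is $O(m)$ per level.

For Property~2, start with an optimal solution for $\D$ and process the
clusters in any order. While a pair contributed by $C$ is disconnected, add a
shortest path between its ends. By Lemma~\ref{lem:pieces}, the active vertices
of $C$ lie in at most $w$ components, so fewer than $w$ paths are added for
$C$. If $C$ has level $i$, their total length is at most
\[
w\cdot\frac{2\len(F_0\cap C)}{k_i}\le\frac{\eps\len(F_0\cap C)}{2i^2}.
\]
Clusters of one level are disjoint and $\sum_i i^{-2}<2$, so we add at most
$\eps\len(F_0)$ in all.

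For Property~3, say that $C$ \emph{splits} a class if some but not all of its
members reside in $C$. A split class contains a pair of $\D^+$ cut by $C$. We
claim that the end $x$ of this pair residing in $C$ is active for $C$. This is
clear if the pair is in $\D$. Otherwise it was contributed by a cluster $C'$ in
which both ends reside. Then $C'$ meets $C$ and is not contained in it, so
$C'\supset C$. Since $x$ is active for $C'$, it is active for $C$.

So every split class contains an active vertex of $C$, and hence all the active
vertices of some cell of $C$. There are thus at most $wk_i$ split classes. By
the interval property, $C$ cuts at most two pairs of $\D'$ in each of them.
\end{proof}

From now on the demand set is $\D'$, and solutions, active vertices, and the
sets $X_C$ refer to $\D'$. For a cluster of level $i$ we have
\begin{equation}\label{eq:size}
|X_C|\le w+2wk_i=O(w^2i^2/\eps).
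\end{equation}
It remains to find a solution of length at most $(1+\eps)\OPT(G,\D')$.

\subsection{Simple partitions}

Let $\dist_C$ denote distance using only edges of $C$, and let
$q=w\lceil2/\eps\rceil$.

\begin{Definition}
A \emph{ball} of $C$ is a set $\{x\in X_C:\dist_C(y,x)\le r\}$ with $y\in X_C$
and $r\ge0$. Take a list of at most $q$ balls that cover $X_C$, each with a
label in $\{1,\dots,w\}$. Give each vertex of $X_C$ the label of the first ball
that contains it, and group the vertices by label. A partition of $X_C$
obtained in this way is \emph{simple}.
\end{Definition}

There are at most $|X_C|^2$ balls, and hence at most $(w|X_C|^2+1)^q$ simple
partitions.

\begin{lemma}\label{lem:structure}
There is a solution $F'$ of length at most $(1+\eps)\OPT(G,\D')$ whose
components induce a simple partition of $X_C$ for every cluster $C$.
\end{lemma}

\begin{proof}
Let $F$ be an optimal forest, with each unused vertex counted as a tree of
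length zero. Call two trees $T,T'$ of $F$ \emph{close} if
\[
\dist_G(T,T')\le\eps\min\{\len(T),\len(T')\}.
\]
Closeness defines a graph whose nodes are the trees of $F$. Choose a rooted
spanning tree in each component of this graph. Form $F'$ by adding to $F$ a
shortest path from each non-root $T$ to its parent. That path has length at
most $\eps\len(T)$, so $\len(F')\le(1+\eps)\len(F)$. Any two close trees lie in
the same component of $F'$.

Fix $C$. For each piece $P$ of $F$ in $C$, let $T_P$ be the tree of $F$
containing it, and divide $P$ into at most $\lceil2/\eps\rceil$ cells. For each
cell that meets $X_C$, take a ball of radius $\eps\len(T_P)$ centered at a
vertex of $X_C$ in that cell. By Lemma~\ref{lem:cells}, these balls cover
$V(P)\cap X_C$. Label them with the component of $F'$ that contains $P$. Over
all pieces we use at most $q$ balls and $w$ labels. List the balls in order of
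nondecreasing radius.

Let $x\in X_C$. By Lemma~\ref{lem:pieces}, $x$ lies in a piece $P$, and so in
one of the balls chosen for $P$. The first ball containing $x$ therefore comes
from a piece $P'$ with $\len(T_{P'})\le\len(T_P)$. Its center is on $T_{P'}$
and within distance $\eps\len(T_{P'})$ of $x$. So $T_P$ and $T_{P'}$ are equal
or close. In either case, the label given to $x$ is its own component of $F'$.
\end{proof}

\subsection{The dynamic program}

What remains is connectivity bookkeeping of the kind used in~\cite{BHM,EKM}. We
regard edge sets, demand sets, and partitions alike as sets of vertex pairs; a
partition consists of the pairs that share a part. Write $A\vdash B$ if the
ends of each pair in $B$ are connected in the graph whose edges are the pairs
in $A$. This relation is transitive. Let $\D'_C$ be the set of demands with
both ends residing in $C$.

\begin{Definition}
A \emph{configuration} of $C$ is a pair $(\sigma,\pi)$, where $\sigma$ is a
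partition of $\partial C$ and $\pi$ is a simple partition of $X_C$. Let
$\pi^\circ$ be the restriction of $\pi$ to $\partial C$. An edge set
$A\subseteq C$ \emph{fits} the configuration if
\[
A\vdash\sigma\qquad\text{and}\qquad A\cup\pi^\circ\vdash\pi\cup\D'_C .
\]
\end{Definition}

Thus $\sigma$ lists boundary connections that $A$ supplies by itself, and
$\pi^\circ$ lists those that $A$ may assume in the completed solution.

Let $C$ have children $C_1,C_2$. From the definitions,
$\partial C\subseteq\partial C_1\cup\partial C_2$ and
$X_C\subseteq X_{C_1}\cup X_{C_2}$. Put
$N_C=\D'_C\setminus(\D'_{C_1}\cup\D'_{C_2})$. Each demand in $N_C$ is cut by
both children, so its ends are in $X_{C_1}\cup X_{C_2}$.

\begin{Definition}
Configurations $(\sigma,\pi)$, $(\sigma_1,\pi_1)$, $(\sigma_2,\pi_2)$ of
$C,C_1,C_2$ are \emph{compatible} if, with
$\Gamma=\sigma_1\cup\sigma_2\cup\pi^\circ$,
\[
\textup{(a) }\ \sigma_1\cup\sigma_2\vdash\sigma,\qquad
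\textup{(b) }\ \Gamma\vdash\pi_1^\circ\cup\pi_2^\circ,\qquad
\textup{(c) }\ \Gamma\cup\pi_1\cup\pi_2\vdash\pi\cup N_C .
\]
\end{Definition}

The root has $X_C=\emptyset$ and so has just one configuration. In the
following algorithm, the minimum of an empty set is $\infty$.

\begin{center}
\fbox{\parbox{0.9\linewidth}{\vspace{-1.5ex}
\begin{tabbing}
\quad\=\quad\=\kill
for each cluster $C$, children first, and each configuration $\kappa$ of $C$,\\
\>if $C$ is a leaf, $M[C,\kappa]:=\min\{\len(A):A\subseteq C\text{ fits }\kappa\}$\\
\>otherwise, $M[C,\kappa]:=\min\{M[C_1,\kappa_1]+M[C_2,\kappa_2]:\kappa,\kappa_1,\kappa_2\text{ compatible}\}$\\
trace the minimizing choices down from the root\\
return the union of the sets chosen at the leaves
\end{tabbing}\vspace{-1.5ex}}}
\end{center}

\begin{lemma}\label{lem:correct}
The algorithm returns a solution of length at most $\len(F')$.
\end{lemma}

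\begin{proof}
\emph{Feasibility.} Suppose three configurations are compatible, and $A_j$ fits
$(\sigma_j,\pi_j)$ for $j=1,2$. Put $A=A_1\cup A_2$. Then
$A\vdash\sigma_1\cup\sigma_2$, so $A\vdash\sigma$ by~(a). Also
$A\cup\pi^\circ\vdash\Gamma$, so $A\cup\pi^\circ\vdash\pi_j^\circ$ by~(b).
Since $A_j$ fits, $A\cup\pi^\circ\vdash\pi_j\cup\D'_{C_j}$. Now~(c) shows that
$A$ fits $(\sigma,\pi)$. By induction, the edge set traced from any finite
entry fits its configuration. At the root this says $A\vdash\D'$.

\emph{Length.} For each $C$, let $\sigma$ be the partition of $\partial C$ by
connectivity in $F'\cap C$, and let $\pi$ be the partition of $X_C$ by
connectivity in $F'$. By Lemma~\ref{lem:structure}, $\kappa_C=(\sigma,\pi)$ is
a configuration. We show by induction that $M[C,\kappa_C]\le\len(F'\cap C)$.

If $C$ is a single edge $uv$, then $F'\cap C$ fits $\kappa_C$. Indeed, the only
pair that can occur in $\pi\cup\D'_C$ is $\{u,v\}$. If it occurs, $F'$ connects
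it. Then either $uv\in F'$, or both ends lie in $\partial C$ and the pair is in
$\pi^\circ$.

Otherwise it suffices to check that $\kappa_C,\kappa_{C_1},\kappa_{C_2}$ are
compatible. Let $Y=\partial C_1\cup\partial C_2$. Take a path of $F'$ between
two vertices of $Y$, and break it at all its vertices in $Y$. Each subpath lies
in $C_1$, in $C_2$, or outside $C$. Its ends are accordingly in $\partial C_1$,
$\partial C_2$, or $\partial C$, and form a pair of $\sigma_1$, $\sigma_2$, or
$\pi^\circ$. So $\Gamma$ connects any two vertices of $Y$ that $F'$ connects,
which gives~(b). For a path within $C$ the third case does not arise, which
gives~(a). Finally, the ends of a pair in $\pi\cup N_C$ are connected in $F'$
and lie in $X_{C_1}\cup X_{C_2}$. By Lemma~\ref{lem:pieces}, each shares a part
of $\pi_1$ or $\pi_2$ with a vertex of $Y$. These two vertices of $Y$ are
connected by $F'$, and hence by $\Gamma$. This gives~(c).
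\end{proof}

\subsection{Running time}

The sets $\partial C$, $X_C$, and $N_C$ are found by scanning the edges and
demands once per level, in $O(m\log m)$ time overall.

To list the balls we need $\dist_C$ on $X_C$, which we compute bottom-up. A
shortest path in $C$ between vertices of $X_C$ breaks into maximal subpaths
that each lie in one child $C_j$. The ends of such a subpath are in $X_{C_j}$.
Indeed, an end incident to both children is in $\partial C_j$, and any other
end belongs to $X_C\subseteq X_{C_1}\cup X_{C_2}$ and is not a vertex of the
other child. So one all-pairs shortest-path computation on
$X_{C_1}\cup X_{C_2}$, with the children's distances as edge-lengths, gives the
distances for $C$.

Let $C$ have level $i$. By~\eqref{eq:size}, $C$ and its children each have at
most
\[
w^w\bigl(w(w+2wk_i)^2+1\bigr)^q=(wi/\eps)^{O(w/\eps)}
\]
configurations. Computing the distances, forming one partition from its list of
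balls, and testing one triple for compatibility each take $\poly(wi/\eps)$
time. By Lemma~\ref{lem:hierarchy}, all the tables are therefore filled in time
\[
\sum_{i\ge1}2m\,(15/16)^{i-1}\,(wi/\eps)^{O(w/\eps)}=(w/\eps)^{O(w/\eps)}\,m,
\]
where we used $\sum_{i\ge1}(15/16)^i\,i^s=s^{O(s)}$ for $s\ge2$.

By Lemmas~\ref{lem:sparse}, \ref{lem:structure}, and~\ref{lem:correct}, the
output is a solution for $\D$ of length at most
$(1+\eps)\bigl(\OPT(G,\D)+\eps\len(F_0)\bigr)$. This proves
Theorem~\ref{thm:dp}.\qed

\begin{thebibliography}{99}\small

\bibitem{AKR}
A.~Agrawal, P.~Klein, and R.~Ravi.
When trees collide: an approximation algorithm for the generalized Steiner
problem on networks.
\emph{SIAM J. Comput.} 24(3), 1995.

\bibitem{BHM}
M.~Bateni, M.~Hajiaghayi, and D.~Marx.
Approximation schemes for Steiner forest on planar graphs and graphs of bounded
treewidth.
\emph{J. ACM} 58(5), 2011. arXiv:0911.5143.

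\bibitem{BP}
M.~Bern and P.~Plassmann.
The Steiner problem with edge lengths 1 and 2.
\emph{Inform. Process. Lett.} 32(4), 1989.

\bibitem{BT}
H.~L. Bodlaender and D.~M. Thilikos.
Constructive linear time algorithms for branchwidth.
In \emph{Proc. ICALP}, 1997.

\bibitem{BKM}
G.~Borradaile, P.~Klein, and C.~Mathieu.
An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs.
\emph{ACM Trans. Algorithms} 5(3), 2009.

\bibitem{BKMeuclid}
G.~Borradaile, P.~Klein, and C.~Mathieu.
A polynomial-time approximation scheme for Euclidean Steiner forest.
In \emph{Proc. FOCS}, 2008. arXiv:1302.7270.

\bibitem{DHM}
E.~D. Demaine, M.~Hajiaghayi, and B.~Mohar.
Approximation algorithms via contraction decomposition.
In \emph{Proc. SODA}, 2007.

\bibitem{EKM}
D.~Eisenstat, P.~Klein, and C.~Mathieu.
An efficient polynomial-time approximation scheme for Steiner forest in planar
graphs.
In \emph{Proc. SODA}, 2012. arXiv:1110.1320.

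\bibitem{FL}
A.~E. Feldmann and M.~Lampis.
Parameterized algorithms for Steiner forest in bounded width graphs.
In \emph{Proc. ICALP}, 2024. arXiv:2402.09835.

\bibitem{Frederickson}
G.~N. Frederickson.
Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest
spanning trees.
\emph{SIAM J. Comput.} 26(2), 1997.

\bibitem{Gassner}
E.~Gassner.
The Steiner forest problem revisited.
\emph{J. Discrete Algorithms} 8(2), 2010.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson.
A general approximation technique for constrained forest problems.
\emph{SIAM J. Comput.} 24(2), 1995.

\bibitem{Klein}
P.~N. Klein.
A linear-time approximation scheme for TSP in undirected planar graphs with
edge-weights.
\emph{SIAM J. Comput.} 37(6), 2008.

\bibitem{LP}
C.~Lenzen and B.~Patt-Shamir.
Improved distributed Steiner forest construction.
In \emph{Proc. PODC}, 2014. arXiv:1405.2011.

\bibitem{PPSL}
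M.~Pilipczuk, M.~Pilipczuk, P.~Sankowski, and E.~J. van Leeuwen.
Network sparsification for Steiner problems on planar and bounded-genus graphs.
\emph{ACM Trans. Algorithms} 14(4), 2018. arXiv:1306.6593.

\end{thebibliography}
\end{document}
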